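\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent$\square$\ \textit{#1}}

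\title{Rigidity groups and partial mixing along prescribed sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given integer sequences $\phi_1,\dots,\phi_\ell$, Zelada determined which patterns of rigidity and mixing can be produced along $\phi_1(n_k),\dots,\phi_\ell(n_k)$ when one is free to choose $(n_k)_{k\in\N}$. We treat a sequence $(n_k)_{k\in\N}$ which is given in advance. We characterize the subgroups of $\Z^\ell$ realized along it, and we prove that the vectors $c\in[0,1]^\ell$ for which some weakly mixing $T$ satisfies
$$\lim_{k\to\infty}\mu(A\cap T^{-\phi_j(n_k)}B)=c_j\mu(A\cap B)+(1-c_j)\mu(A)\mu(B)$$
form a compact convex multiplicative semigroup. In particular, every rigidity sequence is a $\lambda$-mixing sequence for every $\lambda\in[0,1]$. For linearly independent polynomials with zero constant term we classify the families of subgroups, and the sets of vectors, which arise from a single sequence. Each of them arises from a sequence whose gaps grow as slowly as we wish. For arbitrary adequate sequences, one sequence $(n_k)_{k\in\N}$, with density infinitely often above any prescribed rate tending to zero, realizes all rigidity groups at once.
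\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about the sequences $(n_k)_{k\in\N}$ which appear in Zelada's theorems on groups of rigidity \cite{Z25}. Our aim is to decide which sequences can play this role, to describe everything that can happen along one sequence, and to find out how slowly such a sequence may grow.

\subsection{Motivation and earlier work}
Let $\mu$ be the Lebesgue measure on $[0,1]$. Unless another space is named, a transformation is an invertible $\mu$-preserving map of $[0,1]$. It is \textbf{rigid} along $(t_k)$ if $\mu(A\cap T^{-t_k}B)\to\mu(A\cap B)$ for all measurable $A,B$, and \textbf{mixing} along $(t_k)$ if the limit is always $\mu(A)\mu(B)$.

Fix sequences $\phi_1,\dots,\phi_\ell:\N\to\Z$, and write $\phi=(\phi_1,\dots,\phi_\ell)$ and $\phi_a=\sum_ja_j\phi_j$ for $a\in\Z^\ell$. Following \cite{Z25}, we call $\phi$ \textbf{adequate} if each $|\phi_j(n)|$ tends to $\infty$ and each $|\phi_a(n)|$ tends to $0$ or to $\infty$. We put $A(\phi)=\{a\in\Z^\ell\,|\,\phi_a(n)\to0\}$. The symbol $\n=(n_k)_{k\in\N}$ always denotes a strictly increasing sequence in $\N$, which we identify with its range.

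Let $\T=\R/\Z$, $e(x)=e^{2\pi ix}$ and $\hat\nu(a)=\int e(a\cdot y)\,d\nu(y)$. For a subgroup $G$ of $\Z^\ell$, let $\lambda_G$ be the Haar probability measure of its annihilator $G^\perp\subseteq\T^\ell$, so that $\hat\lambda_G=\one_G$. We will use the following three notions.
\begin{itemize}
\item A probability measure $\nu$ on $\T^\ell$ is \textbf{attained along $\n$} if there is a continuous probability measure $\sigma$ on $\T$ with
\begin{equation}\label{eq:attained}
\lim_{k\to\infty}\hat\sigma(m+\phi_a(n_k))=\hat\sigma(m)\hat\nu(a)\qquad(m\in\Z,\ a\in\Z^\ell).
\end{equation}
Equivalently, $\int_Ef(\phi(n_k)x)\,d\sigma(x)\to\sigma(E)\int f\,d\nu$ for all Borel $E\subseteq\T$ and all $f\in C(\T^\ell)$.
\item $\cR(\n)$ is the family of subgroups $G$ of $\Z^\ell$ for which $\lambda_G$ is attained along $\n$.
\item $\cC(\n)$ is the set of $c\in[0,1]^\ell$ for which some weakly mixing $T$ satisfies, for all $j$, $A$ and $B$,
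\begin{equation}\label{eq:interp}
\lim_{k\to\infty}\mu(A\cap T^{-\phi_j(n_k)}B)=c_j\mu(A\cap B)+(1-c_j)\mu(A)\mu(B).
\end{equation}
\end{itemize}
In St\"epin's terminology \cite{St}, \eqref{eq:interp} says that $T$ is $(1-c_j)$-mixing along $(\phi_j(n_k))$. For a unitary operator $U$, let $H(U,\n)$ be the group of all $a\in\Z^\ell$ with $U^{\phi_a(n_k)}\to I$ strongly. The groups of this form are the \textbf{rigidity groups} of $\phi$. Building on \cite{BKL} and \cite{Z23}, Zelada proved the following.

\begin{thm}[See Theorems 1.8 and 1.5 in \cite{Z25}]\label{thm:Z}
Let $\phi$ be adequate.
\begin{enumerate}[(I)]
\item A subgroup $G$ of $\Z^\ell$ is a rigidity group if and only if $A(\phi)\subseteq G$, and this holds if and only if some $\n$ and some probability measure $\sigma$ satisfy \eqref{eq:attained} with $\nu=\lambda_G$.
\item There is an $\n$ with $\cC(\n)=[0,1]^\ell$ if and only if no element of $A(\phi)$ has a coordinate equal to $\pm1$.
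\end{enumerate}
\end{thm}

The proofs in \cite{Z25} pass to subsequences many times. They give no information about a sequence chosen beforehand, and no bound on the growth of the sequence they produce. The same is true of the generic results in \cite{Z23} and \cite{KSZ}. This suggests three questions.

\begin{question}\label{q}
Given $\n$, what are $\cR(\n)$ and $\cC(\n)$? Which families of groups and which sets of vectors have this form? How slowly can $\n$ grow?
\end{question}

A good deal is known about pure rigidity, that is, about $\ell=1$, $\phi_1(n)=n$ and $G=\Z$. Rigidity sequences were studied systematically in \cite{BdJLR}. Adams \cite{Ad} proved that a rigidity sequence of an ergodic transformation is one for a weakly mixing transformation, and Fayad and Thouvenot \cite{FT} gave a spectral proof. Badea, Grivaux and Matheron \cite{BGM} characterized rigidity sequences by means of approximately rigid measures. Rigidity sequences can have arbitrarily slowly decaying density \cite{Ad} and arbitrarily slowly growing gaps \cite[Example 6.9]{BG}. We address Question \ref{q} when rigidity and mixing have to coexist.

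\subsection{Rigidity groups and partial mixing along a given sequence}
Our first result characterizes $\cR(\n)$. All of its items refer to the same $\n$, and nothing is assumed about $\phi$.

\begin{thm}\label{thm:criterion}
Let $\phi$ and $\n$ be arbitrary and let $G$ be a subgroup of $\Z^\ell$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item There is a unitary operator $U$ of infinite order on a separable Hilbert space such that $U^{\phi_a(n_k)}\to I$ strongly for $a\in G$, while for $a\notin G$ no subsequence of $(U^{\phi_a(n_k)})_{k\in\N}$ converges strongly to an integer power of $U$.
\item For each $\epsilon>0$ and each finite $F\subseteq\Z\times\Z^\ell$ there is a $K$ such that every finitely supported family of complex numbers $p_{k,m,a}$, with $k\geq K$ and $(m,a)\in F$, satisfies
$$\re\sum p_{k,m,a}\one_{\{0\}\times G}(m,a)\leq\max_{x\in\T}\re\sum p_{k,m,a}\,e\big((m+\phi_a(n_k))x\big)+\epsilon\sum|p_{k,m,a}|.$$
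\item $G\in\cR(\n)$.
\item There is a weakly mixing $T$ which is rigid along $(\phi_a(n_k))$ for every $a\in G$ and mixing along $(\phi_a(n_k))$ for every $a\notin G$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:factorial}
Item (i) cannot be weakened to $G=H(U,\n)$. Take $\phi_1(n)=n!$, $\phi_2(n)=(n+1)!+1$ and $n_k=k$, and let $U$ be diagonal with eigenvalues $e(1/q)$, $q\in\N$. Then $H(U,\n)=\Z\times\{0\}$. But $T^{\phi_1(k)}\to I$ forces $T^{\phi_2(k)}\to T$, so (iv) fails.
\end{rem}

The second result is an interpolation theorem which involves no subsequences. Vectors are multiplied coordinatewise.

\begin{thm}\label{thm:convex}
Suppose that $|\phi_j(n)|\to\infty$ for each $j$. For every $\n$, the set $\cC(\n)$ is compact, convex, closed under multiplication, and contains $0$. It does not change if ``weakly mixing'' is replaced by ``aperiodic'' in its definition.
\end{thm}

\begin{cor}
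If some aperiodic transformation is rigid along $\n$, then for every $\lambda\in[0,1]$ there is a weakly mixing transformation which is $\lambda$-mixing along the entire sequence $\n$. More generally, $\cC(\n)=[0,1]^\ell$ as soon as $\cC(\n)$ contains $(1,\dots,1)$ and the $\ell$ vectors obtained from it by changing one coordinate to $0$.
\end{cor}

Indeed, products of these vectors give all the vertices of the cube. The third result strengthens the existence statements of Theorem \ref{thm:Z}. One sequence serves for all groups, and for all other possible limit laws, and it can be very dense.

\begin{thm}\label{thm:dense}
Let $\phi$ be adequate and let $\omega:\N\to(0,\infty)$ tend to $0$. There is an $\n$ such that:
\begin{enumerate}[(a)]
\item Every probability measure carried by $A(\phi)^\perp$ is attained along $\n$. In particular, $\cR(\n)$ consists of all subgroups containing $A(\phi)$.
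\item If no element of $A(\phi)$ has a coordinate equal to $\pm1$, then $\cC(\n)=[0,1]^\ell$.
\item $|\n\cap[1,N]|\geq\omega(N)N$ for infinitely many $N$.
\end{enumerate}
If each $\phi_a$ with $a\notin A(\phi)$ takes every value a bounded number of times, as polynomials do, then the inequality in (c) can be had for all large $N$.
\end{thm}

\begin{rem}
The last sentence needs some hypothesis. Let $\ell=1$ and $\phi_1(n)=\lfloor\log_2\log_2(4n)\rfloor$. If $|\n\cap[1,N]|\geq N^{3/4}$ for all large $N$, then $\phi_1(\n)$ contains every large integer, so $\Z\notin\cR(\n)$.
\end{rem}

\subsection{The classification}
We call a family $\cR$ of subgroups of $\Z^\ell$ \textbf{admissible} if it has the following properties.
\begin{enumerate}
\item[(R1)] $\{0\}\in\cR$.
\item[(R2)] If $\cR$ contains a subgroup of finite index, then $\Z^\ell\in\cR$.
\item[(R3)] A proper subgroup $H$ belongs to $\cR$ whenever, for each $a\in\Z^\ell\setminus H$, there are $G\in\cR$ and $\xi\in\Q$ with $\xi H\subseteq G$ and $\xi a\in\Z^\ell\setminus G$.
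\end{enumerate}
Our main result is the following.

\begin{thm}\label{thm:class}
Let $\phi_1,\dots,\phi_\ell\in\Z[x]$ be linearly independent and have zero constant term.
\begin{enumerate}[(a)]
\item A family of subgroups of $\Z^\ell$ equals $\cR(\n)$ for some $\n$ if and only if it is admissible.
\item A subset of $[0,1]^\ell$ equals $\cC(\n)$ for some $\n$ if and only if it is compact, convex, closed under multiplication, and contains $0$.
\end{enumerate}
In both cases, given any $g:\N\to\N$ tending to $\infty$, one can choose $\n$ with $n_{k+1}-n_k\leq g(k)$ for all large $k$. This is optimal: if $\cR(\n)\neq\{\{0\}\}$ or $\cC(\n)\neq\{0\}$, then $\n$ has density zero.
\end{thm}

\begin{rem}
\begin{enumerate}[1.]
\item Part (a) also covers linearly dependent polynomials with zero constant term. One applies it to a basis of the group they generate, which is isomorphic to $\Z^\ell/A(\phi)$. We do not classify the sets $\cC(\n)$ for a fixed dependent family.
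\item The classification does not extend to all adequate $\phi$. For $\ell=1$ and $\phi_1(n)=n!$, the operator of Remark \ref{rem:factorial} and Theorems \ref{thm:criterion} and \ref{thm:convex} give $\cC(\n)=[0,1]$ for every $\n$.
\end{enumerate}
\end{rem}

\begin{cor}\label{cor:one}
Let $\ell=1$ and $\phi_1(n)=n$. The possible sets $\cC(\n)$ are the intervals $[0,c]$ with $0\leq c\leq1$. The possible families $\cR(\n)$ are $\{\{0\}\}$ and, for each set $P$ of primes,
$$\cR_P=\{\{0\}\}\cup\{q\Z\,|\,q\in\N\text{ has all its prime factors in }P\}.$$
\end{cor}

For example, $2\Z\in\cR(\n)$ forces $4\Z\in\cR(\n)$, but does not force $3\Z\in\cR(\n)$.

Several of our tools have predecessors. Lemma \ref{lem:avg} rests on the averaging behind Mazur's theorem, which was applied to rigidity sequences in \cite{BGM}. For $\ell=1$, $\phi_1(n)=n$ and $G=\Z$, the implication (i)$\implies$(iii) of Theorem \ref{thm:criterion} is essentially contained in that paper. Splitting one atom at a time, as in Subsection \ref{ss:construction}, is the device of Fayad and Thouvenot \cite{FT}. The random coloring in Section \ref{s:convex} is a divide and color model (see \cite{ST}). Gaussian systems and the skew product $(x,y)\mapsto(x,y+x)$ are used much as in \cite{Z25}.

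The paper is organized as follows. Section \ref{s:avg} shows how to turn approximate limits along $\n$ into exact ones. Sections \ref{s:criterion}, \ref{s:convex} and \ref{s:dense} contain the proofs of Theorems \ref{thm:criterion}, \ref{thm:convex} and \ref{thm:dense}, respectively. Theorem \ref{thm:class} and Corollary \ref{cor:one} are proved in Section \ref{s:class}.

\section{From approximate limits to exact limits}\label{s:avg}
All spaces of measures carry the weak* topology.

\begin{lem}\label{lem:avg}
Let $\cK$ be a closed convex set of probability measures on a compact metric space. For $i,k\in\N$, let $f_{i,k}:\cK\to[-1,1]$ be continuous and convex, and let $f_i:\cK\to\R$ be continuous. Suppose that
$$D(r,\epsilon)=\{x\in\cK\,|\,\limsup_{k\to\infty}f_{i,k}(x)<f_i(x)+\epsilon\text{ for all }i\leq r\}$$
is dense for all $r\in\N$ and $\epsilon>0$. Then the set of $x\in\cK$ with $\limsup_kf_{i,k}(x)\leq f_i(x)$ for all $i$ is dense.
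\end{lem}

\begin{proof}
Fix a compatible metric $d$ on $\cK$ with convex balls, a point $x_0\in\cK$ and $\eta>0$. We construct $x_r\in\cK$ and $k_r\in\N$ such that $d(x_r,x_{r-1})<2^{-r}\eta$ and
\begin{equation}\label{eq:ind}
\sup_{k\geq k_s}f_{i,k}(x_r)<f_i(x_r)+\frac1s\qquad(i\leq s\leq r).
\end{equation}
The limit $x_\infty$ of $(x_r)$ is then within $\eta$ of $x_0$. By continuity, $f_{i,k}(x_\infty)\leq f_i(x_\infty)+1/s$ whenever $i\leq s$ and $k\geq k_s$, and the lemma follows.

Suppose that $x=x_{r-1}$ has been found. Choose $\delta\in(0,\frac1{4r})$ so small that the inequalities \eqref{eq:ind} for $x$, in which $s\leq r-1$, hold with $\frac1s-4\delta$ in place of $\frac1s$. Let $B$ be an open ball about $x$, of radius less than $2^{-r}\eta$, on which $|f_i-f_i(x)|<\delta$ for $i\leq r$. Fix an integer $M>2/\delta$ and put $L_0=0$. For $t=1,\dots,M$, first choose $y_t\in B\cap D(r,\delta)$ so close to $x$ that
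$$f_{i,k}(y_t)<f_{i,k}(x)+\delta\qquad(i\leq r,\ k\leq L_{t-1}),$$
and then choose $L_t>L_{t-1}$ such that
$$f_{i,k}(y_t)<f_i(x)+2\delta\qquad(i\leq r,\ k>L_t).$$
Let $x_r=\frac1M\sum_ty_t\in B$. For each $k$, at most one $t$ satisfies $L_{t-1}<k\leq L_t$. Hence, by convexity,
$$f_{i,k}(x_r)\leq\max\{f_{i,k}(x),f_i(x)\}+3\delta\qquad(i\leq r,\ k\in\N).$$
Since $f_i(x)<f_i(x_r)+\delta$, this gives \eqref{eq:ind} for $s<r$. For $k>L_M$ we have $f_{i,k}(x_r)\leq f_i(x)+2\delta$. So \eqref{eq:ind} holds for $s=r$ with $k_r=L_M+1$.
\end{proof}

For a finite positive measure $\sigma$ on $\T$, put $\at(\sigma)=\sum_x\sigma(\{x\})^2$. This is the mass which $\sigma\times\sigma$ gives to the diagonal, so $\at$ is upper semicontinuous. By Wiener's lemma, $\at(\sigma)=\lim_k\frac1k\sum_{m=1}^k|\hat\sigma(m)|^2$.

\begin{prop}\label{prop:spec}
Let $\nu$ be a probability measure on $\T^\ell$. Suppose that for each $\epsilon>0$ and each finite $F\subseteq\Z\times\Z^\ell$ there is a probability measure $\tau$ on $\T$ with
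\begin{equation}\label{eq:approx}
\limsup_{k\to\infty}\big|\hat\tau(m+\phi_a(n_k))-\one_{\{0\}}(m)\hat\nu(a)\big|\leq\epsilon\qquad((m,a)\in F).
\end{equation}
Then $\nu$ is attained along $\n$.
\end{prop}

\begin{proof}
Let $\cK$ be the set of all probability measures on $\T$. As the pairs $(f_{i,k},f_i)$ we take
$$\Big(\re\zeta\hat\sigma(m+\phi_a(n_k)),\ \re\zeta\hat\sigma(m)\hat\nu(a)\Big)\quad(m\in\Z,\ a\in\Z^\ell,\ \zeta^4=1)\qquad\text{and}\qquad\Big(\frac1k\sum_{m=1}^k|\hat\sigma(m)|^2,\ 0\Big).$$
A measure $\sigma$ as in the conclusion of Lemma \ref{lem:avg} is continuous and satisfies \eqref{eq:attained}. It remains to check that each $D(r,\epsilon)$ is dense.

By Fej\'er's theorem, a non-empty open set $O\subseteq\cK$ contains a measure $P(x)\,dx$, where $P(x)=\sum_up_ue(ux)\geq0$ is a trigonometric polynomial and $p_0=1$. After shrinking $O$ around this measure, we have $\at<\epsilon$ on $O$. Take measures $\tau$ as in \eqref{eq:approx}, with $F$ exhausting $\Z\times\Z^\ell$ and with errors tending to $0$, and let $\sigma=P\tau/\int P\,d\tau$. Then
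$$\hat\sigma(v)=\sum_up_u\hat\tau(u+v)\Big/\sum_up_u\hat\tau(u)\qquad(v\in\Z).$$
The case $a=0$ of \eqref{eq:approx} gives $\hat\sigma(m)\to p_{-m}$, so eventually $\sigma\in O$. The general case shows that $\limsup_k|\hat\sigma(m+\phi_a(n_k))-p_{-m}\hat\nu(a)|$ tends to $0$ for each $(m,a)$. Thus eventually $\sigma\in O\cap D(r,\epsilon)$.
\end{proof}

\section{The proof of Theorem \ref{thm:criterion}}\label{s:criterion}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $(*)$ denote the hypothesis of Proposition \ref{prop:spec} for $\nu=\lambda_G$. That proposition gives $(*)\implies$(iii).

\step{(i)$\implies(*)$.} Let $\sigma$ be a probability measure of the maximal spectral type of $U$. Then $U^{t_k}\to I$ strongly if and only if $\hat\sigma(t_k)\to1$. Consider $z_k=\hat\sigma(m+\phi_a(n_k))$. If $m=0$ and $a\in G$, then $z_k\to1$. If $m\neq0$ and $a\in G$, then $z_k\to\hat\sigma(m)$, which is not $1$ because $U^m\neq I$. If $a\notin G$, then no subsequence of $(z_k)$ tends to $1$. In the last two cases $\limsup_k|(1+z_k)/2|<1$. Hence, given $F$ and $\epsilon$, the convolution power $\tau=\big(\frac12(\delta_0+\sigma)\big)^{*M}$ satisfies \eqref{eq:approx} for large $M$.

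\step{(iii)$\implies$(iv).} Let $\sigma$ satisfy \eqref{eq:attained} with $\nu=\lambda_G$, and let $T$ be the Gaussian system with covariances $\re\hat\sigma(m)$. We use the following facts (see \cite{CFS} and \cite[Theorem 2.3]{Z23}). The underlying space is non-atomic, and $T$ is weakly mixing because $\sigma$ is continuous. Moreover, $T$ is rigid along $(t_k)$ if $\re\hat\sigma(m+t_k)\to\re\hat\sigma(m)$ for all $m$, and mixing along $(t_k)$ if $\re\hat\sigma(m+t_k)\to0$ for all $m$. So $T$ satisfies (iv).

\step{(iv)$\implies$(i).} Take the Koopman operator of $T$ on the functions of mean zero. A sequence tending weakly to $0$ has no subsequence tending strongly to a unitary operator.

\step{$(*)\iff$(ii).} If $(*)$ holds, take $\tau$ as in \eqref{eq:approx} with error $\epsilon/2$, and integrate the trigonometric polynomial in (ii) against $\tau$. This gives the inequality when $K$ is large.

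Conversely, let $K$ be given by (ii) and let $L\geq K$. Consider the vectors $(\hat\tau(m+\phi_a(n_k)))$, indexed by $K\leq k\leq L$ and $(m,a)\in F$, where $\tau$ ranges over the probability measures on $\T$. They form a compact convex set. By (ii), no real linear functional strictly separates this set from the closed polydisc of radius $\epsilon$ centered at $(\one_{\{0\}\times G}(m,a))$. So some $\tau_L$ gives a point of the polydisc. Any cluster point of $(\tau_L)$ satisfies \eqref{eq:approx}.
\end{proof}

\section{The proof of Theorem \ref{thm:convex}}\label{s:convex}
Let $S$ be the shift on $\Omega=(\Z/2\Z)^\Z$, let $\cK$ be the set of $S$-invariant probability measures, and let $\beta\in\cK$ be the fair Bernoulli measure. For $M\in\N$, let $\Upsilon_M$ be the uniform distribution on the group $(\Z/2\Z)^M\times(\Z/2\Z)^M$ and let $\Delta_M$ be the uniform distribution on its diagonal. Put $\pi_t^M=t\Delta_M+(1-t)\Upsilon_M$.

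\subsection{A criterion for membership in $\cC(\n)$}
\begin{prop}\label{prop:C}
The following statements are equivalent for $c\in[0,1]^\ell$:
\begin{enumerate}[(a)]
\item $c\in\cC(\n)$.
\item There are an aperiodic automorphism $T$ of a standard probability space $(X,m)$ and probability measures $\rho_1,\dots,\rho_\ell$ on $X\times X$ such that $m(A\cap T^{-\phi_j(n_k)}B)\to\rho_j(A\times B)$ for all $j,A,B$, and $\rho_j$ gives mass $c_j$ to the diagonal and mass $1-c_j$ to the pairs of points lying in different orbits.
\item For all $M\in\N$ and $\epsilon>0$ there is an $\eta\in\cK$ such that, for all $j$ and all large $k$, the $\eta$-law of the pair of words $\big((y_u)_{0\leq u<M},(y_{u+\phi_j(n_k)})_{0\leq u<M}\big)$ is within $\epsilon$ of $\pi^M_{c_j}$ in total variation.
\end{enumerate}
\end{prop}

\begin{proof}
Any aperiodic $T$ satisfying \eqref{eq:interp} satisfies (b). In particular, (a)$\implies$(b).

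\step{(b)$\implies$(c).} Let $(\mathcal Q_p)_{p\in\N}$ be a refining sequence of finite partitions of $X$ which separates points. Color the atoms of $\mathcal Q_p$ by independent fair bits, choose $x\in X$ independently with law $m$, and let $y_u$ be the color of $T^ux$. The law $\eta_p$ of $(y_u)_{u\in\Z}$ belongs to $\cK$.

For fixed $x,x'\in X$, let $P_p(x,x')$ be the law of the colors of $(T^ux)_{0\leq u<M}$ and $(T^ux')_{0\leq u<M}$. The function $P_p$ is constant on each member of a finite partition of $X\times X$ into rectangles. So, as $k\to\infty$, the $\eta_p$-law of the pair of words in (c) converges to $\int P_p\,d\rho_j$.

Both marginals of $\rho_j$ equal $m$, so $x$ and $x'$ are non-periodic for $\rho_j$-almost every pair. For such a pair and all large $p$, we have $P_p(x,x')=\Delta_M$ if $x=x'$, and $P_p(x,x')=\Upsilon_M$ if $x$ and $x'$ lie in different orbits. Hence $\int P_p\,d\rho_j\to\pi^M_{c_j}$ as $p\to\infty$, and we may take $\eta=\eta_p$ with $p$ large.

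\step{Block factors of $\beta$ are dense in $\cK$.} We recall the proof of this standard fact. Given $\eta\in\cK$, take a Rokhlin tower for $(\Omega,\beta,S)$ of height $h$ and measure greater than $1-1/h$. Split it into columns indexed by the words of length $h$, in the proportions prescribed by $\eta$. Let $B$ be the union of the levels at which the word of the column has a $1$. The law of $(\one_B(S^uy))_{u\in\Z}$ tends to $\eta$ as $h\to\infty$. This law depends continuously on $B$, so we may replace $B$ by a clopen set. Thus the measures $\Psi_*\beta$, with $\Psi:\Omega\to\Omega$ continuous and commuting with $S$, are dense in $\cK$.

\step{(c)$\implies$(a).} We apply Lemma \ref{lem:avg} to $\cK$. For clopen sets $A,B$ and $j\leq\ell$, the pairs $(f_{i,k},f_i)$ are
\begin{gather}
\pm\Big(\eta(A\cap S^{-\phi_j(n_k)}B),\ c_j\eta(A\cap B)+(1-c_j)\eta(A)\eta(B)\Big),\label{eq:pair1}\\
\Big(\frac1k\sum_{u=1}^k\eta(A\cap S^{-u}A)^2,\ \eta(A)^4\Big).\label{eq:pair2}
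\end{gather}
The first entry of \eqref{eq:pair2} is convex in $\eta$. It tends to $\at(\sigma_{A,\eta})$, where $\sigma_{A,\eta}$ is the spectral measure of $\one_A$. This limit is upper semicontinuous in $\eta$. It is at least $\eta(A)^4$, with equality exactly when $\one_A-\eta(A)$ has continuous spectral measure.

To check that $D(r,\epsilon)$ is dense, let $O\subseteq\cK$ be non-empty and open, and choose $\eta_0=\Psi_*\beta\in O$ as above. Since $\eta_0$ is mixing, we can shrink $O$ around $\eta_0$ so that the finitely many required inequalities coming from \eqref{eq:pair2} hold throughout $O$.

Consider the finitely many clopen sets which occur in the relevant pairs \eqref{eq:pair1} or define a basic neighborhood of $\eta_0$ inside $O$. Their preimages under $\Psi$ all depend on one block of $M$ consecutive coordinates, for some $M$. Take $\eta'$ from (c), with this $M$ and a small error, and let $\eta=\Psi_*\eta'$. By stationarity, $\eta$ is close to $\eta_0$ on these sets and their pairwise intersections. Moreover, for all large $k$, the number $\eta(A\cap S^{-\phi_j(n_k)}B)$ is close to $c_j\eta_0(A\cap B)+(1-c_j)\eta_0(A)\eta_0(B)$. So $\eta\in O\cap D(r,\epsilon)$ if the error is small enough.

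Lemma \ref{lem:avg} now gives an $\eta\in\cK$ with $0<\eta(y_0=1)<1$ which satisfies all the limiting inequalities. By \eqref{eq:pair2}, the system $(\Omega,\eta,S)$ is weakly mixing. Being non-trivial, it is non-atomic, and hence isomorphic to a transformation of $[0,1]$. By \eqref{eq:pair1}, it satisfies \eqref{eq:interp} for clopen sets, and therefore for all measurable sets.
\end{proof}

\subsection{Consequences of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:convex}]
Condition (c) of Proposition \ref{prop:C} is closed in $c$. It is convex in $c$, because we can average the measures $\eta$. It holds for $c=0$ with $\eta=\beta$. If we add two independent processes modulo $2$, the laws of the pairs of words are convolved, and $\pi^M_s*\pi^M_t=\pi^M_{st}$. So (c) is preserved by products. The last assertion of the theorem follows from (b)$\implies$(a).
\end{proof}

For $c\in[0,1]^\ell$, let $\nu_c$ be the product of the measures $c_j\delta_0+(1-c_j)\Leb$, $j\leq\ell$.

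\begin{lem}\label{lem:skew}
If $\nu_c$ is attained along $\n$, then $c\in\cC(\n)$.
\end{lem}

\begin{proof}
Let $\sigma$ satisfy \eqref{eq:attained}. The map $T(x,y)=(x,y+x)$ on $(\T^2,\sigma\times\Leb)$ is aperiodic because $\sigma$ is continuous. By \eqref{eq:attained}, the law of $\big((x,y),T^{\phi_j(n_k)}(x,y)\big)$ converges to the law $\rho_j$ of $\big((x,y),(x,y+z)\big)$, where $z$ is independent of $(x,y)$ and has law $c_j\delta_0+(1-c_j)\Leb$. Since the marginals are fixed, the convergence holds on all measurable rectangles. For each $x$, the set $\Z x$ has Lebesgue measure zero. So Proposition \ref{prop:C}(b) holds.
\end{proof}

\section{The proof of Theorem \ref{thm:dense}}\label{s:dense}
\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $Z=A(\phi)^\perp$ and $\lambda=\lambda_{A(\phi)}$. The dual group $\Z^\ell/A(\phi)$ of $Z$ is torsion-free. Since $A(\phi)$ is finitely generated, $\phi(n)x\in Z$ for all $x\in\T$ once $n$ is large. We ignore the finitely many other $n$.

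\step{Choosing a rotation.} Let $f\geq0$ be continuous on $Z$ and let $J\subseteq\T$ be an arc. By the Riemann--Lebesgue lemma and approximation by characters, $\int_Jf(\phi(n)x)\,dx\to|J|\int f\,d\lambda$. By Fatou's lemma, the bounded function $\bar f(x)=\limsup_N\frac1N\sum_{n\leq N}f(\phi(n)x)$ satisfies $\int_J\bar f\geq|J|\int f\,d\lambda$. As $J$ is arbitrary, $\bar f\geq\int f\,d\lambda$ almost everywhere. Using countably many $f$, we find an irrational $\alpha$ such that $(\phi(n)\alpha)_{n\in\N}$ visits every non-empty open subset of $Z$ with positive upper density.

Under the additional hypothesis of the theorem, $\int|\frac1N\sum_{n\leq N}e(\phi_a(n)x)|^2dx=O(1/N)$ for $a\notin A(\phi)$. Summing over square values of $N$ shows that these averages tend to $0$ almost everywhere. In this case we choose $\alpha$ so that $(\phi(n)\alpha)$ is equidistributed in $Z$.

For $a\notin A(\phi)$, the map $\theta\mapsto a\cdot\theta$ sends $\lambda$ to $\Leb$. We can therefore fix $\theta\in Z$ such that $m\alpha+a\cdot\theta=0$ only when $m=0$ and $a\in A(\phi)$. The multiples of $(\alpha,\theta)$ are then dense in $\T\times Z$.

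\step{Choosing $\n$.} The sets $E_r=\{n\,|\,\dist(\phi(n)\alpha,\theta)<1/r\}$ decrease and have positive upper density. For integers $0=L_1<L_2<\cdots$, let $\n=\bigcup_r\big(E_r\cap(L_r,L_{r+1}]\big)$, taking the $L_r$ far enough apart for each piece to be non-empty. Then $\phi(n_k)\alpha\to\theta$, and $\n\supseteq E_r\cap[1,L_{r+1}]$ for every $r$.

We can choose each $L_{r+1}$ with $|E_r\cap[1,L_{r+1}]|\geq\omega(L_{r+1})L_{r+1}$, which gives (c). In the equidistributed case we instead choose $L_r$, $r\geq2$, so that $|E_r\cap[1,N]|\geq\omega(N)N$ for all $N\geq L_r$. The inequality in (c) then holds for all $N\geq L_2$.

\step{Proof of (a).} Let $\nu$ be carried by $Z$. We can approximate $\Leb\times\nu$ by finitely supported probability measures $\sum_qp_q\delta_{(q\alpha,q\theta)}$. The measure $\tau=\sum_qp_q\delta_{q\alpha}$ satisfies
$$\lim_{k\to\infty}\hat\tau(m+\phi_a(n_k))=\sum_qp_q\,e(mq\alpha+a\cdot q\theta),$$
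and the right side approximates $\one_{\{0\}}(m)\hat\nu(a)$. So Proposition \ref{prop:spec} applies. Conversely, \eqref{eq:attained} forces $\hat\nu=1$ on $A(\phi)$, so every member of $\cR(\n)$ contains $A(\phi)$.

\step{Proof of (b).} Let $\vec e_1,\dots,\vec e_\ell$ be the standard basis. For $J\subseteq\{1,\dots,\ell\}$, consider, as in \cite[Section 4]{Z25}, the group generated by $A(\phi)$ and the $\vec e_j$ with $j\in J$. It contains no $\vec e_i$ with $i\notin J$, since otherwise some element of $A(\phi)$ would have $i$-th coordinate $1$. By (a) and Theorem \ref{thm:criterion}(iv), $\cC(\n)$ contains every vertex of the cube. Now apply Theorem \ref{thm:convex}.
\end{proof}

\section{The proof of Theorem \ref{thm:class}}\label{s:class}
Throughout this section $\phi$ is as in Theorem \ref{thm:class}. We first prove the necessary conditions. We then find finite obstructions to the unwanted limits, and build a sequence which contains these obstructions while attaining the wanted limits.

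Fix a $\Q$-subspace $V$ of $\R$ with $\R=\Q\oplus V$. Each $x\in\T$ is uniquely $x'+x''$ modulo $1$, with $x'\in\Q/\Z$ and $x''\in V$. We use Weyl's theorem in the following form (see \cite{KN}): if a real polynomial $p$ has an irrational non-constant coefficient, then $\frac1N\sum_{n=M+1}^{M+N}e(p(n))\to0$ uniformly in $M$. It has two consequences.
\begin{enumerate}
\item[(W1)] If $v_1,\dots,v_u\in V$ are linearly independent over $\Q$, then along any arithmetic progression the sequence $(\phi(n)v_1,\dots,\phi(n)v_u)$ visits each non-empty open subset of $\T^{\ell u}$ with bounded gaps.
\item[(W2)] If $\sigma$ is a finite continuous measure on $\T$ and $a\neq0$, then $\hat\sigma(\phi_a(n))\to0$ along a set of density one.
\end{enumerate}
For (W2), average $|\hat\sigma(\phi_a(n))|^2=\iint e(\phi_a(n)(x-y))\,d\sigma(x)\,d\sigma(y)$ over $n$, and note that $x-y$ is almost surely irrational.

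\subsection{The necessary conditions}
Necessity in (b) is Theorem \ref{thm:convex}. For (a), note first that Lebesgue measure gives $\{0\}\in\cR(\n)$.

For $G\in\cR(\n)$, let $\sigma_G$ satisfy \eqref{eq:attained} with $\nu=\lambda_G$, and regard it as a measure on $[0,1)$. For $\xi\in\Q\setminus\{0\}$, let $U_{G,\xi}$ be multiplication by $e(\xi x)$ on $L^2(\sigma_G)$. This operator has infinite order. If $b$ and $\xi b$ both lie in $\Z^\ell$, then $U_{G,\xi}^{\phi_b(n_k)}$ is multiplication by $e(\phi_{\xi b}(n_k)x)$. So it tends strongly to $I$ if $\xi b\in G$, and weakly to $0$ otherwise.

If $q\Z^\ell\subseteq G$ with $q\in\N$, then $U_{G,q}$ satisfies Theorem \ref{thm:criterion}(i) for the group $\Z^\ell$. This proves (R2). If $H$ is as in (R3), choose $G$ and $\xi$ for each $a\notin H$, noting that $\xi\neq0$. The direct sum of the corresponding operators $U_{G,\xi}$ satisfies Theorem \ref{thm:criterion}(i) for $H$. This proves (R3).

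Finally, suppose that $\cR(\n)\neq\{\{0\}\}$ or $\cC(\n)\neq\{0\}$. Then $\hat\sigma(\phi_a(n_k))$ has a non-zero limit for some continuous $\sigma$ and some $a\neq0$. In the second case, $\sigma$ is the spectral measure of a mean-zero unit vector. By (W2), $\n$ has density zero.

\subsection{Windows and tests}
Fix a sequence $(\nu_s)_{s\in\N}$ of probability measures on $\T^\ell$. These will be the wanted limits. For $\delta\in(0,1)$, a \textbf{$\delta$-window} is a set
$$E=\{n\in\N\,|\,(\phi(n)\alpha_i)_{i\in I}\in O\},$$
given together with the following data: a finite linearly independent family $(\alpha_i)_{i\in I}$ in $V$, labels $s(i)\in\N$, and an open set $O\subseteq(\T^\ell)^I$ of measure at least $1-\delta$ for $\prod_i\nu_{s(i)}$. By (W1), every window has bounded gaps.

Suppose that $\kappa_s:\Q^\ell\to[0,1]$, $s\in\N$, are positive definite functions which extend $\hat\nu_s$. Given a window, define for $x\in\T$ and $a\in\Z^\ell\setminus\{0\}$
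$$\kappa(x,a)=\begin{cases}\prod_{i\in I}\kappa_{s(i)}(\xi_ia),&\text{if }x''=\sum_{i\in I}\xi_i\alpha_i\text{ with }\xi_i\in\Q,\\0,&\text{if }x''\text{ is not in the span of the }\alpha_i.\end{cases}$$

\begin{lem}\label{lem:test}
For each $a\in\Z^\ell\setminus\{0\}$ there is a constant $K_a$, depending only on $\phi_a$, with the following property. Let $E$ be a $\delta$-window, let $z\in[0,1]$, and let $\sigma$ be a probability measure on $\T$ whose atoms have mass at most $\delta$. Suppose that $|\hat\sigma(\phi_a(n))-z|\leq\delta$ for all large $n\in E$. Then, for every choice of the extensions $\kappa_s$ as above,
$$\Big|\sum_{x\in\T}\sigma(\{x\})\kappa(x,a)-z\Big|\leq3\delta\qquad\text{and}\qquad\sigma(\Q/\Z)\leq K_a\delta.$$
\end{lem}

\begin{proof}
Let $V_0\subseteq V$ be the countable subspace spanned by the $\alpha_i$ and by the $x''$ for the atoms $x$ of $\sigma$.

\step{Reduction to the atoms.} We claim that for every $b\in\Z$ and every additive homomorphism $h:V_0\to\T^\ell$ with $(h(\alpha_i))_{i\in I}\in O$,
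\begin{equation}\label{eq:hom}
\Big|\sum_x\sigma(\{x\})\,e\big(\phi_a(b)x'+a\cdot h(x'')\big)-z\Big|\leq\delta.
\end{equation}
Let $X_0$ be a finite set of atoms which carries almost all of the discrete part of $\sigma$. Choose $q\in\N$ with $qx'=0$ for $x\in X_0$. Choose linearly independent $v_1,\dots,v_u\in V_0$ whose integer span contains the $\alpha_i$ and the $x''$, $x\in X_0$.

By (W1), the integers $n\equiv b\pmod q$ for which each $\phi(n)v_t$ lies in a prescribed neighborhood of $h(v_t)$ have positive lower density. If the neighborhoods are small, these $n$ belong to $E$, and $\phi_a(n)x$ is close to $\phi_a(b)x'+a\cdot h(x'')$ for $x\in X_0$. By (W2), among them are arbitrarily large $n$ for which the continuous part of $\sigma$ contributes arbitrarily little to $\hat\sigma(\phi_a(n))$. This proves \eqref{eq:hom}.

\step{Averaging over $h$.} Complete $(\alpha_i)$ to a basis of $V_0$. To each basis vector $v$ attach a random character $\chi_v$ of the discrete group $\Q^\ell$, independently for different $v$. For $v=\alpha_i$ we require $\mathbb E\chi_v=\kappa_{s(i)}$, which is possible by Bochner's theorem. For the other $v$ we use Haar measure. The formula
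$$e\Big(a'\cdot h\big(\textstyle\sum_v\xi_vv\big)\Big)=\prod_v\chi_v(\xi_va')\qquad(a'\in\Z^\ell)$$
defines a random homomorphism $h$. The points $h(\alpha_i)$ are independent and have laws $\nu_{s(i)}$, so \eqref{eq:hom} holds with probability at least $1-\delta$. Its left side never exceeds $2$, and $\mathbb E\,e(a\cdot h(x''))=\kappa(x,a)$. Hence
\begin{equation}\label{eq:b}
\Big|\sum_x\sigma(\{x\})\kappa(x,a)\,e(\phi_a(b)x')-z\Big|\leq3\delta\qquad(b\in\Z).
\end{equation}
The case $b=0$ is the first assertion.

\step{The rational atoms.} For $u\in\Z$, put $\|u\|^2=\sum_{x\in\Q/\Z}\sigma(\{x\})|1-e(ux)|^2$. The function $\|\cdot\|$ is even and subadditive. Compare \eqref{eq:b} for $0$ and for $b$, and take real parts. Since $\kappa\geq0$ everywhere and $\kappa(x,a)=1$ for rational $x$, we obtain $\|\phi_a(b)\|^2\leq12\delta$.

Let $D\geq1$ be the degree of $\phi_a$, and let $N$ be $D!$ times its leading coefficient. The $(D-1)$-st difference of $\phi_a$ is $Nu$ plus a constant. So every $Nu$, $u\in\Z$, is a signed sum of $2^D$ values of $\phi_a$, and $\|Nu\|^2\leq12\cdot4^D\delta$. Averaging over $u$ gives $\sigma(\{x\in\Q/\Z\,|\,Nx\neq0\})\leq6\cdot4^D\delta$. We may take $K_a=|N|+6\cdot4^D$.
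\end{proof}

A \textbf{test} consists of a finite set $F\subseteq\Z^\ell\setminus\{0\}$, numbers $z_a\in[0,1]$ for $a\in F$, and a tolerance $\delta\in(0,1)$. A probability measure $\sigma$ \textbf{passes} the test at $n$ if $|\hat\sigma(\phi_a(n))-z_a|\leq\delta$ for all $a\in F$. The test is \textbf{forbidden} if, for every $\delta$-window $E$, no probability measure with atoms of mass at most $\delta$ passes it at all large $n\in E$.

\subsection{The construction of the sequence}\label{ss:construction}
\begin{prop}\label{prop:build}
Suppose that we are given countably many forbidden tests and a function $g:\N\to\N$ tending to $\infty$. There is an $\n$ such that $n_{k+1}-n_k\leq g(k)$ for all large $k$, every $\nu_s$ is attained along $\n$, and every continuous probability measure fails each of the given tests at infinitely many $n_k$.
\end{prop}

\begin{proof}
\step{The approximating measures.} Define probability vectors $(w_{t,i})_{i\leq t}$ as follows. Start with $w_{1,1}=1$. To pass from $t$ to $t+1$, halve a largest weight $w_{t,i(t)}$ and give the other half to the index $t+1$. Then $w_{t,i}\leq2/t$.

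At stage $t$ we will have linearly independent points $\alpha_{s,i}\in V$ for $s,i\leq t$, and we put $\sigma_{s,t}=\sum_{i\leq t}w_{t,i}\delta_{\alpha_{s,i}}$. Let $r_t=\lfloor t^{1/(\ell+5)}\rfloor$, and let $E_t$ be the set of $n\in\N$ such that
\begin{equation}\label{eq:Et}
\big|\hat\sigma_{s,t}(m+\phi_a(n))-\hat\sigma_{s,t}(m)\hat\nu_s(a)\big|<\frac1{r_t}\qquad(s,\ |m|,\ \|a\|_\infty\leq r_t).
\end{equation}
The quantity inside the absolute value is $\sum_iw_{t,i}e(m\alpha_{s,i})\big(e(a\cdot y_{s,i})-\hat\nu_s(a)\big)$, evaluated at $y_{s,i}=\phi(n)\alpha_{s,i}$. If instead the $y_{s,i}$ are independent with laws $\nu_s$, this sum has mean $0$ and variance at most $2/t$. By Chebyshev's inequality, wherever the points $\alpha_{s,i}$ are, $E_t$ is a $p_t$-window as soon as $p_t<1$, where
$$p_t=\frac{2r_t^3(2r_t+1)^{\ell+1}}{t}\longrightarrow0.$$
Fix $t_0\geq2$ with $p_t<1$ for all $t\geq t_0$. For $t\geq t_0$, let $\gamma_t$ be such that any $\gamma_t$ consecutive positive integers meet $E_t$.

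\step{The induction.} Assign one of the tests to each $t\geq t_0$, so that each test is used infinitely often. (If there are no tests, put $B_t=\emptyset$ below.) Start at stage $t_0$ with any linearly independent points, with $L_{t_0}=1$ and with $\epsilon_{t_0-1}=1$. Given the points of stage $t$ and an integer $L_t$, we make three choices, in this order.
\begin{enumerate}[(1)]
\item Let $\delta$ be the tolerance of the test assigned to $t$. If $p_t>\delta$, put $B_t=\emptyset$. Otherwise $E_t$ is a $\delta$-window. The probability measures which give mass at most $\delta$ to every open arc of length $1/t$ form a compact set, and their atoms have mass at most $\delta$. Passing the test at a given $n$ is a closed condition. Since the test is forbidden, there is a finite set $B_t\subseteq E_t\cap(L_t,\infty)$ such that each of these measures fails the test at some point of $B_t$.
\item Let $M_t=t+t\ell\max\{|\phi_j(n)|\,|\,j\leq\ell,\ n\leq L_t\}$. Choose $\epsilon_t\in(0,\epsilon_{t-1}/2]$ such that $2\pi M_t\epsilon_t\leq2^{-t}$ and the points $\alpha_{s,i}$, $s,i\leq t$, are more than $4\epsilon_t$ apart in $\T$. For $s\leq t$, choose $\alpha_{s,t+1}\in V$ within $\epsilon_t$ of $\alpha_{s,i(t)}$. Choose the points $\alpha_{t+1,i}\in V$, $i\leq t+1$, anywhere. We can keep all the points linearly independent, because the complement in $V$ of a finite dimensional subspace is dense in $\R$. This determines $E_{t+1}$ and $\gamma_{t+1}$.
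\item Choose $L_{t+1}\in E_t$, larger than $L_t$ and than all elements of $B_t$, such that $g(k)\geq\gamma_{t+1}$ for every $k\geq|E_t\cap(L_t,L_{t+1}]|$.
\end{enumerate}
We define $\n=\bigcup_{t\geq t_0}\big(E_t\cap(L_t,L_{t+1}]\big)$.

\step{The gaps.} Suppose that $L_{t+1}\leq n_k<L_{t+2}$ with $t\geq t_0$. Since $L_{t+2}\in E_{t+1}$, the term $n_{k+1}$ is the least element of $E_{t+1}$ exceeding $n_k$. So $n_{k+1}-n_k\leq\gamma_{t+1}\leq g(k)$ by (3).

\step{The tests.} A continuous probability measure gives mass at most $\delta$ to every arc of length $1/t$ once $t$ is large. Since $B_t\subseteq\n\cap(L_t,\infty)$, choice (1) shows that it fails each test at infinitely many $n_k$.

\step{Each $\nu_s$ is attained.} Let $t\geq\max\{s,t_0\}$. In passing from $\sigma_{s,t}$ to $\sigma_{s,t+1}$, a mass of at most $1/t$ moves by at most $\epsilon_t$. So $|\hat\sigma_{s,t+1}(u)-\hat\sigma_{s,t}(u)|$ is at most $2/t$ for all $u$, and at most $2^{-t}$ for $|u|\leq M_t$. Hence $\sigma_{s,t}$ converges to a probability measure $\sigma_s$, and
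\begin{equation}\label{eq:close}
|\hat\sigma_s(u)-\hat\sigma_{s,t}(u)|\leq\frac2t+2^{-t}\qquad(|u|\leq M_{t+1}).
\end{equation}
The closed arcs of radius $2\epsilon_t$ about the points $\alpha_{s,i}$, $i\leq t$, are disjoint. They have masses $w_{t,i}$ for every later measure $\sigma_{s,t'}$, and hence for $\sigma_s$. So $\sigma_s$ is continuous.

Finally, let $n\in E_t\cap(L_t,L_{t+1}]$ and $s,|m|,\|a\|_\infty\leq r_t$. Both $|m|$ and $|m+\phi_a(n)|$ are at most $M_{t+1}$. By \eqref{eq:Et} and \eqref{eq:close},
$$\big|\hat\sigma_s(m+\phi_a(n))-\hat\sigma_s(m)\hat\nu_s(a)\big|\leq\frac1{r_t}+\frac4t+2^{1-t}.$$
Thus $\sigma_s$ satisfies \eqref{eq:attained} with $\nu=\nu_s$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of sufficiency in Theorem \ref{thm:class}(a)]
Let $\cR$ be admissible. Enumerate it as $(G_s)_{s\in\N}$, with repetitions if necessary, and put $\nu_s=\lambda_{G_s}$. There are only countably many subgroups $H\notin\cR$. For each of them we will give a forbidden test with $z_b=\one_H(b)$ for all $b\in F$. A measure satisfying \eqref{eq:attained} with $\nu=\lambda_H$ would pass this test at all large $n_k$. So Proposition \ref{prop:build} will produce an $\n$ with $\cR(\n)=\cR$ and with the required gaps.

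By (R1), $H$ has a basis $b_1,\dots,b_u$ with $1\leq u\leq\ell$. If $H=\Z^\ell$, let $F$ be this basis. If $H$ is proper, (R3) provides an $a\in\Z^\ell\setminus H$ such that, for all $s\in\N$ and $\xi\in\Q$,
\begin{equation}\label{eq:witness}
\xi H\subseteq G_s\ \text{ and }\ \xi a\in\Z^\ell\quad\implies\quad\xi a\in G_s.
\end{equation}
In that case let $F=\{b_1,\dots,b_u,a\}$. Choose $\delta>0$ with $(3\ell+3+K_{b_1})\delta<1$.

Suppose that a probability measure $\sigma$, with atoms of mass at most $\delta$, passes the test at all large points of a $\delta$-window. Let
$$X_H=\Big\{x\in\T\,\Big|\,x''=\sum_{i\in I}\xi_i\alpha_i\text{ with }\xi_i\in\Q\text{ and }\xi_iH\subseteq G_{s(i)}\text{ for all }i\Big\}.$$
Apply Lemma \ref{lem:test} to each of $b_1,\dots,b_u$, taking for $\kappa_s$ the indicator of $G_s$ as a subgroup of $\Q^\ell$. This gives $\sigma(X_H)\geq1-3\ell\delta$.

If $H=\Z^\ell$, then by (R2) no $G_s$ has finite index, so $X_H=\Q/\Z$. Lemma \ref{lem:test} gives $\sigma(X_H)\leq K_{b_1}\delta$, a contradiction.

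If $H$ is proper, consider the subgroups $G_s'=G_s+\{\xi a\,|\,\xi\in\Q,\ \xi H\subseteq G_s\}$ of $\Q^\ell$. By \eqref{eq:witness}, $G_s'\cap\Z^\ell=G_s$. So $\kappa_s=\one_{G'_s}$ is another positive definite extension of $\hat\nu_s$. For this choice, $\kappa(x,a)=1$ on $X_H$. Since $z_a=0$, Lemma \ref{lem:test} gives $\sigma(X_H)\leq3\delta$, again a contradiction. The test is therefore forbidden.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:class}(b)]
Let $C\subseteq[0,1]^\ell$ be compact, convex, closed under multiplication and contain $0$. Choose a dense sequence $(c^{(s)})_{s\in\N}$ in $C$ and put $\nu_s=\nu_{c^{(s)}}$. The function $\kappa_s(a)=\prod_{j:\,a_j\neq0}c_j^{(s)}$ is positive definite on $\Q^\ell$ and extends $\hat\nu_s$. For any window and any irrational $x$, the vector $\big(\kappa(x,\vec e_j)\big)_{j\leq\ell}$ is either $0$ or a non-empty product of vectors $c^{(s)}$. In both cases it lies in $C$.

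Put $K=3+K_{\vec e_1}$ and measure distances in the maximum norm. For each rational $z\in[0,1]^\ell$ and each rational $\delta\in(0,1)$ with $\dist(z,C)>K\delta$, consider the test with $F=\{\vec e_1,\dots,\vec e_\ell\}$, values $z_1,\dots,z_\ell$ and tolerance $\delta$. This test is forbidden. Otherwise, Lemma \ref{lem:test} would give a probability measure $\sigma$ for which $z$ is within $K\delta$ of
$$\sum_{x\notin\Q/\Z}\sigma(\{x\})\big(\kappa(x,\vec e_j)\big)_{j\leq\ell},$$
and this vector lies in $C$ because $C$ is closed, convex and contains $0$.

Let $\n$ be given by Proposition \ref{prop:build} for these tests. By Lemma \ref{lem:skew}, each $c^{(s)}$ belongs to $\cC(\n)$. Since $\cC(\n)$ is closed, $C\subseteq\cC(\n)$.

Conversely, suppose that $c\in\cC(\n)\setminus C$, and let $T$ be weakly mixing and satisfy \eqref{eq:interp}. The spectral measure $\sigma$ of a mean-zero unit vector is continuous, and $\hat\sigma(\phi_j(n_k))\to c_j$ for every $j$. Choose a rational $\delta>0$ with $(K+1)\delta<\dist(c,C)$, and a rational $z\in[0,1]^\ell$ within $\delta/2$ of $c$. Then $\sigma$ passes the corresponding test at all large $n_k$. This contradicts Proposition \ref{prop:build}.
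\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The statement about $\cC(\n)$ is immediate. The family $\{\{0\}\}$ is clearly admissible.

Let $\cR\neq\{\{0\}\}$ be admissible, so that $\Z\in\cR$ by (R2). Let $P$ be the set of primes which divide some $u\in\N$ with $u\Z\in\cR$. Then $\cR\subseteq\cR_P$. Now let $q>1$ have all its prime factors in $P$, and let $a\notin q\Z$. There are $p\in P$ and $v\geq0$ such that $p^v$ divides $a$ exactly and $p^{v+1}\mid q$. Choose $u\Z\in\cR$ with $u\in\N$ and $p\mid u$, and put $\xi=u/p^{v+1}$. Then $\xi q\in u\Z$ and $\xi a\in\Z\setminus u\Z$. By (R3), $q\Z\in\cR$. Hence $\cR=\cR_P$.

Conversely, each $\cR_P$ satisfies (R1) and (R2). To check (R3), let $H=q\Z$, where $q\in\N$ has a prime factor $p\notin P$, and take $a=q/p\notin H$. Suppose that $G\in\cR_P$, $\xi q\in G$ and $\xi a\in\Z$. Then $p(\xi a)\in G$, and $\Z/G$ has no element of order $p$, so $\xi a\in G$. Thus the hypothesis of (R3) fails for every proper $H\notin\cR_P$, and $\cR_P$ is admissible.
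\end{proof}

\end{document}
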